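\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}[1]{\mathrm{B}_1(#1)}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\tree}{\N^{<\N}}
\newcommand{\extended}{\N^{\le\N}_*}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sig}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\mathbf{\Pi}^0_{#1}}

\begin{document}

\title[Isomorphisms of the first Baire class]{Sigma-continuity and isomorphisms of the first Baire class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Jayne--Rogers theorem to arbitrary bounded operators between Banach spaces of bounded Baire-class one functions, and characterize complemented embeddability among these spaces. It follows that their isomorphism types determine the Borel classes of the underlying spaces, from the third level on. We obtain complete isomorphic classifications over Polish spaces and over countable powers of Borel spaces.
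\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{space} we mean a separable metrizable space. A space is \emph{analytic} if it is a continuous image of a Polish space, and \emph{$\sigma$-Polish} if it is covered by countably many closed Polish subspaces. It is \emph{Borel}, $\Sig{\xi}$, or $\Pii{\xi}$, where $2\le\xi<\omega_1$, if it is such a subset of one (equivalently, each) of its metrizable compactifications. Thus the $\Sig{2}$ spaces are the $\sigma$-compact ones.

Call a function \emph{Baire class one} if it pulls open sets back to $F_\sigma$ sets, and \emph{$\sigma$-continuous with closed witnesses} if it is continuous on each member of a countable closed cover of its domain. A \emph{piecewise homeomorphism} is a bijection which has the latter property in both directions. We use $\B{X}$ to denote the Banach space of bounded real-valued Baire-class one functions on $X$, with the supremum norm. All operators are bounded and linear, and $E\preceq F$ means that $E$ is isomorphic to a complemented subspace of $F$.

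Jayne showed that $\B{X}$ and $\B{Y}$ are isometric exactly when some bijection between $X$ and $Y$ preserves $F_\sigma$ sets in both directions (see \cite{Jayne}). The study of such bijections, begun in \cite{JRiso}, led to the Jayne--Rogers theorem, according to which they are piecewise homeomorphisms when the spaces are analytic (see \cite{JR}). That theorem was refined by Solecki \cite{Solecki} and Carroy--Miller \cite{CM}, and the isometric problem for higher Baire classes was taken up in \cite{MottoRos,KP}.

Much less is known about isomorphisms. Bade \cite{Bade} and Dashiell \cite{Dashiell} compared different Baire classes over a fixed compact space. When the class is fixed and the space varies, Milutin's theorem suggests that little topology survives: on passing to second adjoints, it shows that $\B{X}$ has the same isomorphism type for all uncountable compact $X$. Here we show that, although dimension is lost, a great deal of descriptive complexity is retained. Analogous questions for continuous functions under pointwise convergence are treated in \cite{BGP,MP}. There the functionals have finite support, whereas ours are arbitrary finitely additive measures.

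In \S\ref{schemes}, we isolate an obstruction to the existence of operators into $\B{X}$. In \S\ref{atoms}, we use it to prove a linear form of the Jayne--Rogers theorem.

\begin{introtheorem}\label{first}
Suppose that $X$ is a space, $Y$ is an analytic space, and $S\colon\B{X}\to\B{Y}$ is an operator. Then the set
\[
\{(y,x)\in Y\times X\mid (S\one_{\{x\}})(y)\neq0\}
\]
is a countable union of graphs of continuous functions from closed subsets of $Y$ to $X$.
\end{introtheorem}

If $g\colon Y\to X$ pulls closed sets back to $F_\sigma$ sets and $Sf=f\circ g$, then the displayed set is the graph of $g$, and we recover the Jayne--Rogers theorem. It also follows that there is no injective operator from $\B{\Baire}$ to $\B{[0,1]}$.

In \S\ref{kernels}, we show that averaging over the fibers of a continuous function, as in Milutin's proof, accounts for all instances of complemented embeddability. An \emph{averaging kernel} for a continuous function $\phi\colon H\to X$ is a norm-bounded family $(\rho_x)_{x\in X}$ of signed Borel measures on $H$ such that $\rho_x$ is concentrated on $\phi^{-1}(x)$, $\rho_x(H)=1$, and $x\mapsto\int f\,d\rho_x$ is Baire class one for all $f\in\B{H}$.

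\begin{introtheorem}\label{second}
Suppose that $X$ is a space and $Y$ is an analytic space. Then the following are equivalent:
\begin{enumerate}
\item $\B{X}\preceq\B{\N\times Y}$.
\item Some continuous function from a closed subset of $\N\times Y$ to $X$ has an averaging kernel.
\end{enumerate}
\end{introtheorem}

For analytic $X$ and $Y$, Pe\l czy\'nski's decomposition method then shows that $\B{\N\times X}$ and $\B{\N\times Y}$ are isomorphic if and only if (2) holds in both directions. In \S\ref{Borel}, we derive our main result.

\begin{introtheorem}\label{third}
Suppose that $X$ and $Y$ are spaces and $\B{X}\preceq\B{Y}$. If $Y$ is analytic, $\sigma$-Polish, $\Sig{\xi}$ with $\xi\ge2$, or $\Pii{\xi}$ with $\xi\ge3$, then so is $X$.
\end{introtheorem}

In particular, Borel spaces give rise to uncountably many isomorphism types. One cannot replace $\sigma$-Polish with Polish, since $\B{\Q}$ and $\B{\N}$ are both $\ell_\infty$. Over Polish spaces, we obtain a complete list.

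\begin{introtheorem}\label{fourth}
Suppose that $X$ is an infinite Polish space. Then $\B{X}$ is isomorphic to exactly one of $\ell_\infty$, $\B{\Cantor}$, and $\B{\Baire}$, according as $X$ is countable, uncountable and $\sigma$-compact, or not $\sigma$-compact.
\end{introtheorem}

In \S\ref{Wadge}, we pass from Borel classes to Wadge classes. For countable powers, the zero-dimensional closed subspaces turn out to be a complete invariant.

\begin{introtheorem}\label{fifth}
Suppose that $X$ and $Y$ are Borel spaces with at least two points. Then the following are equivalent:
\begin{enumerate}
\item The Banach spaces $\B{X^\N}$ and $\B{Y^\N}$ are isomorphic.
\item The spaces $X^\N$ and $Y^\N$ have the same zero-dimensional closed subspaces, up to homeomorphism.
\end{enumerate}
If $X$ and $Y$ are zero-dimensional, then these conditions imply that $X^\N$ and $Y^\N$ are piecewise homeomorphic, so that $\B{X^\N}$ and $\B{Y^\N}$ are isometric.
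\end{introtheorem}

We also show that isomorphism does not imply isometry over general zero-dimensional Borel spaces. We do not obtain an explicit list of the isomorphism types in that generality. An appendix contains the fact about random Wadge reductions on which Theorem \ref{fifth} depends.

\section{Schemes}\label{schemes}

A set is \emph{ambiguous} if it is both $F_\sigma$ and $G_\delta$, \emph{crowded} if it is non-empty and has no isolated points, and \emph{scattered} if it has no crowded subset. We use the following classical facts without comment (see \cite[\S\S22 and 24]{Kechris}). Disjoint $G_\delta$ sets can be separated by ambiguous sets. The space $\B{X}$ is a Banach algebra, is the closed span of the indicators of ambiguous sets, and consists of the pointwise limits of uniformly bounded sequences of continuous functions. If $X$ is Polish, then each of its elements is continuous at a dense set of points. A function which is Baire class one on each member of a countable $F_\sigma$ cover is Baire class one. Hence $\B{X}$ is the $\ell_\infty$-sum of the spaces $\B{A_n}$ whenever $(A_n)_{n\in\N}$ is a partition of $X$ into ambiguous sets.

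Given an operator $T\colon\B{Y}\to\B{X}$ and $x\in X$, we write $T_x(f)=(Tf)(x)$ and $T_x(A)=T_x(\one_A)$. So $T_x$ is a finitely additive signed measure on the ambiguous subsets of $Y$, whose variation $|T_x|$ has mass at most $\|T\|$. The same notation applies to operators on $\ell_\infty(Q)$.

Our obstruction is in the spirit of Rosenthal's disjointification lemma \cite{Rosenthal} and of arguments of Dashiell--Lindenstrauss \cite{DL}.

\begin{proposition}\label{obstruction}
Suppose that $Q$ is a countable crowded dense subset of a compact space $Z$, and $U\colon\ell_\infty(Q)\to\B{Z}$ is an operator. Then $\inf_{q\in Q}|U_q(\{q\})|=0$.
\end{proposition}

\begin{proof}
Suppose that the infimum is $7\epsilon>0$. For finite $a\subseteq Q$, the function $g_a(z)=|U_z|(a)$ is Baire class one and bounded by $\|U\|$. Let $c$ be the supremum of $\inf_V g_a$ over all finite $a$ and non-empty open $V\subseteq Z$, and fix $a$ and $V$ with $\inf_V g_a>c-\epsilon$. If $b\subseteq Q\setminus a$ is finite, then $g_{a\cup b}\le c$ at its points of continuity, so $g_b<2\epsilon$ on a dense open subset of $V$.

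Let $(V_j)_{j\in\N}$ list a basis of non-empty open sets for $V$, with each set appearing at both an even and an odd index. Starting from $D_0=(Q\cap V)\setminus a$, recursively choose $q_j\in D_j\cap V_j$ and a set $D_{j+1}\subseteq D_j\setminus\{q_j\}$, dense in $V$, such that
\[
|U_{q_j}|(\{q_i\mid i<j\})<2\epsilon\quad\text{and}\quad|U_{q_j}|(D_{j+1})<\epsilon.
\]
The second choice is possible because $D_j\setminus\{q_j\}$ splits into arbitrarily many disjoint dense subsets of $V$. Set $A=\{q_j\mid j\text{ is even}\}$. Then $|U_{q_j}(A)|>4\epsilon$ for even $j$, and $|U_{q_j}(A)|<3\epsilon$ for odd $j$. So $U\one_A$ has no point of continuity in $V$, a contradiction.
\end{proof}

\begin{proposition}\label{disjoint}
Suppose that $Q$ and $Z$ are as above, $\pi\colon Z\to X$ is continuous, $T\colon\B{Y}\to\B{X}$ is an operator, and $(A_q)_{q\in Q}$ is a family of pairwise disjoint ambiguous subsets of $Y$ whose union is $G_\delta$. Then $\inf_{q\in Q}|T_{\pi(q)}|(A_q)=0$.
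\end{proposition}

\begin{proof}
Fix $f_q$ in the unit ball of $\B{Y}$, vanishing off $A_q$, with $T_{\pi(q)}(f_q)\ge|T_{\pi(q)}|(A_q)/2$. The sets $A_q$ and the complement of their union form an $F_\sigma$ cover of $Y$, so the pointwise sum $\sum_q a_qf_q$ is in $\B{Y}$ for all $a\in\ell_\infty(Q)$. Apply Proposition \ref{obstruction} to $a\mapsto T(\sum_q a_qf_q)\circ\pi$.
\end{proof}

Given a non-empty Polish space $P$ and a continuous function $p\colon P\to X$, we reserve the letter $O$ for non-empty open subsets of $P$, and let $[O]$ denote the closure of $p(O)$ in $X$. The next observation is the usual first step in arguments concerning closed covers (see \cite{SoleckiCover}).

\begin{proposition}\label{kernel}
Suppose that $X$ is an analytic space, and $\mathcal F$ is a family of closed subsets of $X$ with no countable subfamily covering $X$. Then there exist $P$ and $p$ as above such that no set $[O]$ is in $\mathcal F$.
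\end{proposition}

\begin{proof}
Fix a continuous surjection $p$ of a Polish space onto $X$, and obtain $P$ by removing every open set whose image is covered by countably many members of $\mathcal F$. The image of the removed set is so covered. Hence $P\neq\emptyset$, and no non-empty relatively open subset of $P$ is mapped into a member of $\mathcal F$.
\end{proof}

The conclusion persists when $P$ is replaced with a dense $G_\delta$ subset. If $\mathcal F$ contains the singletons, then $p$ is \emph{nowhere constant}, meaning that it is constant on no $O$.

A \emph{fan at $x$ in $O$} is a sequence $(O_n)_{n\in\N}$ such that $\overline{O_n}\subseteq O$ and every neighborhood of $x$ contains all but finitely many of the sets $[O_n]$. It is \emph{separated} if these sets are pairwise disjoint and omit $x$. Every $x\in[O]$ is the limit of a sequence $(p(a_n))_{n\in\N}$ with $a_n\in O$, and sufficiently small neighborhoods of the points $a_n$ form a fan at $x$. If $p$ is nowhere constant, then arbitrarily small perturbations of the $a_n$ make the points $p(a_n)$ distinct from one another and from $x$, so the fan can be taken to be separated.

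Fix a compatible complete metric on $P$. A \emph{scheme} is a family $(O_s,x_s)_{s\in\tree}$ such that each $(O_{s\cat n})_{n\in\N}$ is a fan at $x_s$ in $O_s$, consisting of sets of diameter at most $2^{-|s|}$. The last requirement can always be met by shrinking, and we will not mention it again. A scheme is \emph{separated} if its fans are.

As in \cite{CM}, let $\extended$ be the set $\tree\cup\Baire$ with the topology generated by the sets $\mathcal N_s^*=\{t\mid s\sqsubseteq t\}$, for $s\in\tree$, and their complements. It is a crowded compact space in which both $\tree$ and $\Baire$ are dense. A scheme induces a function $\pi\colon\extended\to X$, given by $\pi(s)=x_s$ for $s\in\tree$ and $\{\pi(b)\}=p(\bigcap_kO_{b\upharpoonright k})$ for $b\in\Baire$. As $\pi(\mathcal N_s^*)\subseteq[O_s]$, this function is continuous, and it is injective if the scheme is separated.

Twice we will need fans which keep track of measures. Suppose that $p$ is nowhere constant, $K$ is a compact metric space, $M$ is a weak$^*$ compact set of positive Borel measures on $K$, $m\colon P\to M$ is continuous, and $\epsilon>0$. Call $(O,V)$ \emph{admissible} if $V\subseteq K$ is open and $\sup_{a\in O}m(a)(K\setminus V)<\epsilon$. Note that $(P,K)$ is admissible.

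\begin{proposition}\label{fans}
Suppose that $(O,V)$ is admissible. Then there exists $\eta>0$ with the following property. Whenever $(x,\kappa)\in X\times M$ is in the closure of $\{(p(a),m(a))\mid a\in O\}$, and $A\subseteq K$ is an analytic set with $\kappa(A)<\eta$, there are a separated fan $(O_n)_{n\in\N}$ at $x$ in $O$ and sets $V_n\subseteq V$ such that each $(O_n,V_n)$ is admissible and each point of $A$ has a neighborhood meeting only finitely many $V_n$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ with $\eta+\sup_{a\in O}m(a)(K\setminus V)<\epsilon$. Given $x$, $\kappa$, and $A$, fix a compact set $C\subseteq K\setminus A$ with $\kappa(K\setminus C)<\eta$, and let $U_n$ be the open $2^{-n}$-neighborhood of $C$. As $\{\lambda\in M\mid\lambda(K\setminus U_n)<\eta\}$ is an open neighborhood of $\kappa$, there are $a_n\in O$ with $p(a_n)\to x$ and $m(a_n)(K\setminus U_n)<\eta$. This inequality is an open condition on $a_n$, so there is a separated fan such that it holds throughout $O_n$. Set $V_n=V\cap U_n$.
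\end{proof}

\section{Atoms}\label{atoms}

We first show that, on the pieces of a closed cover, every operator is nearly diagonal.

\begin{proposition}\label{diagonal}
Suppose that $W$ is a space, $Z$ is an analytic space, $T\colon\B{W}\to\B{Z}$ is an operator, $\psi\colon Z\to W$ is continuous, and $\epsilon>0$. Then $Z$ is covered by countably many closed sets $F$ such that $|T_z|(\overline{\psi(F)}\setminus\{\psi(z)\})\le\epsilon$ for all $z\in F$.
\end{proposition}

\begin{proof}
Suppose not, and obtain $p\colon P\to Z$ by applying Proposition \ref{kernel} to the family of such sets. As this family contains every closed set on which $\psi$ is constant, the function $\psi\circ p$ is nowhere constant.

We build a scheme $(O_s,z_s)_{s\in\tree}$, writing $W_s=\overline{\psi([O_s])}$. Given $O_s$, choose $z_s\in[O_s]$ with $|T_{z_s}|(W_s\setminus\{\psi(z_s)\})>\epsilon$. By the perturbation argument of \S\ref{schemes}, there is a fan at $z_s$ in $O_s$ for which the sets $W_{s\cat n}$ are pairwise disjoint and omit $\psi(z_s)$. These sets converge to $\psi(z_s)$, so all of their unions are ambiguous. By splitting $\N$ into sufficiently many infinite sets and retaining one of them, we can ensure that $|T_{z_s}|(\bigcup_nW_{s\cat n})<\epsilon/2$.

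Let $\pi$ be the induced function. The ambiguous sets
\[
\textstyle A_s=W_s\setminus(\{\psi(z_s)\}\cup\bigcup_nW_{s\cat n})
\]
are pairwise disjoint, and $|T_{z_s}|(A_s)>\epsilon/2$. As $\bigcap_kW_{b\upharpoonright k}=\{\psi(\pi(b))\}$ for all $b\in\Baire$, their union is $W_\emptyset\setminus\psi(\pi(\extended))$, a difference of closed sets. This contradicts Proposition \ref{disjoint}.
\end{proof}

\begin{proposition}\label{fibers}
Suppose that $H$ and $W$ are spaces, $Z$ is an analytic space, $T\colon\B{H}\to\B{Z}$ is an operator, $\phi\colon H\to W$ and $\psi\colon Z\to W$ are continuous, and $f\in\B{H}$. Then $z\mapsto T_z(f\one_{\phi^{-1}(\psi(z))})$ is Baire class one.
\end{proposition}

\begin{proof}
Define $T'\colon\B{W}\to\B{Z}$ by $T'g=T(f\cdot(g\circ\phi))$. Our function is $z\mapsto T'_z(\{\psi(z)\})$. On each set $F$ given by Proposition \ref{diagonal} for $T'$, it is within $\epsilon$ of $T'\one_{\overline{\psi(F)}}$. Disjointifying these covers, we see that it is a uniform limit of Baire-class one functions.
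\end{proof}

We will also use an elementary fact about countable spaces.

\begin{proposition}\label{scattered}
Suppose that $Q$ is a countable crowded space, $W$ is a space, and the graph of $g\colon Q\to W$ is scattered. Then $Q$ has a crowded subset on which $g$ is injective and has discrete image.
\end{proposition}

\begin{proof}
The fibers of $g$ are scattered, as are finite unions of scattered sets. Call $A\subseteq Q$ \emph{thick at $q$} if no neighborhood of $q$ has scattered intersection with $A$. Fix $i(n)<n$, for $n\ge1$, taking each value infinitely often. We recursively choose $q_n\in A_n=Q\setminus\bigcup_{i<n}g^{-1}(V_i)$ and an open neighborhood $V_n$ of $g(q_n)$, omitting $g(q_i)$ for all $i<n$, such that $A_{n+1}$ is thick at $q_0,\ldots,q_n$.

For each $i<n$, there is at most one point $w\in W$ having no neighborhood $V$ for which $A_n\setminus g^{-1}(V)$ is thick at $q_i$. Indeed, two such points would have disjoint neighborhoods, making $A_n$ a union of two sets which are not thick at $q_i$. Let $N$ be the finite set consisting of these points and of $g(q_i)$ for $i<n$. Fix a crowded set $B\subseteq A_n\setminus g^{-1}(N)$, contained in the ball of radius $1/n$ about $q_{i(n)}$ if $n\ge1$. Choose $q_n\in B$ such that $(q_n,g(q_n))$ is isolated in the graph of $g\upharpoonright B$. Then every sufficiently small $V_n$ is as required, since $g(q_n)\notin N$ and $B\setminus g^{-1}(V_n)$ contains a punctured neighborhood of $q_n$ in $B$. The set $\{q_n\mid n\in\N\}$ has the desired properties.
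\end{proof}

\begin{proposition}\label{graphs}
Suppose that $X$ is a space, $Y$ is an analytic space, $S\colon\B{X}\to\B{Y}$ is an operator, and $\delta>0$. Then there are closed sets $H_i\subseteq Y$, continuous functions $\phi_i\colon H_i\to X$, and an increasing closed cover $(Y_n)_{n\in\N}$ of $Y$ such that:
\begin{enumerate}
\item If $y\in H_i$, then $|S_y(\{\phi_i(y)\})|>\delta/2$.
\item If $y\in Y_n$ and $|S_y(\{x\})|\ge\delta$, then $y\in H_i$ and $\phi_i(y)=x$ for some $i<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a metrizable compactification $\overline X$ of $X$, and define $k(y,x)=S_y(\{x\}\cap X)$ on $Z=Y\times\overline X$. Consider the operator $T\colon\B{\overline X}\to\B{Z}$ given by $T_{(y,x)}(f)=S_y(f\upharpoonright X)$, and the projection $\psi\colon Z\to\overline X$. Proposition \ref{fibers} shows that $k$ is Baire class one, so there is an ambiguous set $C$ with $\{|k|\ge\delta\}\subseteq C\subseteq\{|k|>\delta/2\}$.

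By Proposition \ref{diagonal}, we can write $C=\bigcup_iC_i$, where each $C_i$ is closed in $Z$ and $|k(y,x')|\le\delta/2$ whenever $(y,x)\in C_i$ and $x'\in\psi(C_i)\setminus\{x\}$. It follows that $C_i$ is the graph of a function $\phi_i$. As $\overline X$ is compact, the domain $H_i$ of $\phi_i$ is closed and $\phi_i$ is continuous. Its values are in $X$, since $k$ vanishes off $Y\times X$, and (1) holds.

To obtain (2), it is enough to cover $Y$ by countably many closed sets $F$ for which $C\cap(F\times\overline X)$ is covered by finitely many $C_i$, since suitable finite unions of these sets will serve as the $Y_n$. Suppose that this is impossible, and fix a bijection $e\colon\tree\to\N$. Proposition \ref{kernel} then allows us to build a scheme $(O_s,y_s)_{s\in\tree}$, with induced function $\pi$, and points $x_s\in X$ such that $(y_s,x_s)\in C\setminus\bigcup_{i<e(s)}C_i$.

The set $D=\{(s,x_s)\mid s\in\tree\}$ is contained in the Polish space $C'=(\pi\times\mathrm{id})^{-1}(C)\subseteq\extended\times\overline X$. The latter is covered by the closed sets $(\pi\times\mathrm{id})^{-1}(C_i)$, each of which has finite intersection with $D$. So $D$ is scattered, as otherwise the Baire category theorem would fail in the closure in $C'$ of a crowded subset of $D$. By Proposition \ref{scattered}, the function $s\mapsto x_s$ is injective and has discrete image on a crowded set $Q\subseteq\tree$. As discrete sets are $G_\delta$ and $|S_{y_s}|(\{x_s\})>\delta/2$, this contradicts Proposition \ref{disjoint}, applied to the closure of $Q$.
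\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Collect the functions given by Proposition \ref{graphs} for $\delta=1,1/2,1/3,\ldots$.
\end{proof}

\section{Averaging kernels}\label{kernels}

We begin by producing a finitely additive kernel.

\begin{proposition}\label{additive}
Suppose that $X$ is a non-empty space, $Y$ is an analytic space, and $\B{X}\preceq\B{Y}$. Then $X$ is analytic, and there are a closed set $H\subseteq\N\times Y$, a continuous surjection $\phi\colon H\to X$, and an operator $E\colon\B{H}\to\B{X}$ such that $E_x(H)=1$ and $|E_x|(H\setminus\phi^{-1}(x))=0$ for all $x\in X$.
\end{proposition}

\begin{proof}
Fix operators $S\colon\B{X}\to\B{Y}$ and $T\colon\B{Y}\to\B{X}$ for which $TS$ is the identity, and set $h_x=S\one_{\{x\}}$. Then $T_x(h_x)=1$ and $\sum_x|h_x(y)|\le\|S\|$. Apply Proposition \ref{graphs} with $\delta=1/(4\|T\|)$, set $H=\{(i,y)\mid y\in H_i\}$, and define $\phi(i,y)=\phi_i(y)$. As $\|h_x\|>\delta$ for all $x$, the function $\phi$ is surjective, so $X$ is analytic.

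For $y\in H_i$, set $g_i(y)=0$ if $y\in H_j$ and $\phi_j(y)=\phi_i(y)$ for some $j<i$, and $g_i(y)=S_y(\{\phi_i(y)\})$ otherwise. The first case defines a closed set, so $g_i\in\B{H_i}$ by Proposition \ref{fibers}. Given $f\in\B{H}$, $n\in\N$, and $x\in X$, define
\[
\textstyle f_{n,x}=\one_{Y_n}\sum_{i<n}g_i\,f(i,\cdot)\,\one_{\phi_i^{-1}(x)},
\]
where the $i^{\text{th}}$ summand is extended by zero off $H_i$. At most one summand is non-zero at each point, so $\|f_{n,x}\|\le\|S\|\|f\|$. Proposition \ref{fibers} therefore ensures that $E^n_x(f)=T_x(f_{n,x})$ defines an operator $E^n\colon\B{H}\to\B{X}$ of norm at most $\|S\|\|T\|$. Clearly $E^n_x$ is concentrated on $\phi^{-1}(x)$. When $f=\one_H$, the function $f_{n,x}$ is within $\delta$ of $h_x\one_{Y_n}$, so
\begin{equation}\label{mass}
E^n_x(H)\ge 3/4-|T_x(h_x\one_{Y\setminus Y_n})|.
\end{equation}

\begin{lemma}\label{tails}
The space $X$ is covered by countably many closed sets $F$ such that either $F$ is a singleton, or there exists $n$ with $|T_x(h_x\one_{Y\setminus Y_n})|\le1/4$ for all $x\in F$.
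\end{lemma}

\begin{proof}
Suppose not, and fix a bijection $e\colon\tree\to\N$. Proposition \ref{kernel} allows us to build a separated scheme $(O_s,x_s)_{s\in\tree}$, with induced function $\pi$, such that the functions $f_s=h_{x_s}\one_{Y\setminus Y_{e(s)}}$ satisfy $|T_{x_s}(f_s)|>1/4$. The points $x_s$ are distinct, so $\sum_s|f_s|\le\|S\|$, and all but finitely many $f_s$ vanish on each $Y_n$. Hence $a\mapsto T(\sum_sa_sf_s)\circ\pi$ is an operator from $\ell_\infty(\tree)$ to $\B{\extended}$, contradicting Proposition \ref{obstruction}.
\end{proof}

Disjointify this cover. On a piece of the second kind, set $E_x=E^n_x/E^n_x(H)$, noting that the denominator is at least $1/2$ by \eqref{mass}. On a piece $\{x\}$ of the first kind, let $E_x$ be evaluation at a point of $\phi^{-1}(x)$. Then $Ef$ is Baire class one on every piece, and $\|E\|\le2\|S\|\|T\|$.
\end{proof}

By the Yosida--Hewitt theorem \cite{YH}, each $E_x$ is the sum of a countably additive measure $\sigma_x$, with $|\sigma_x|\le|E_x|$, and a purely finitely additive one. The norm of the latter is
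\[
\textstyle d(x)=\sup\inf_j|E_x|(A^j),
\]
where the supremum is over decreasing sequences $(A^j)_{j\in\N}$ of ambiguous sets with empty intersection. We next show that this defect is negligible. No measurability of $d$ is assumed.

\begin{proposition}\label{normal}
Suppose that $H$ and $X$ are analytic spaces, $\phi\colon H\to X$ is continuous, $E\colon\B{H}\to\B{X}$ is an operator for which each $E_x$ is concentrated on $\phi^{-1}(x)$, and $\epsilon>0$. Then $X$ is covered by countably many singletons and countably many closed sets on which $d\le2\epsilon$.
\end{proposition}

\begin{proof}
Call $x$ \emph{bad} if $d(x)>2\epsilon$. If the conclusion fails, then Proposition \ref{kernel} gives a nowhere constant $p\colon P\to X$ for which every $[O]$ contains a bad point.

Fix a metrizable compactification $K$ of $H$, and let $M$ be the set of positive measures on $K$ of mass at most $\|E\|$. Let $m_x\in M$ represent the functional $f\mapsto|E_x|(f\upharpoonright H)$ on $C(K)$. Then $|E_x|(H\setminus V)\le m_x(K\setminus V)$ for all open $V\subseteq K$.

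Let $R$ be the set of $(a,\kappa)\in P\times M$ such that, for all open neighborhoods $O$ of $a$ and $W$ of $\kappa$, there is a bad $x\in[O]$ with $m_x\in W$. This set is closed, and the compactness of $M$ ensures that its vertical sections are non-empty. So it contains the graph of a Borel function $m\colon P\to M$ (see \cite[Theorem 28.8]{Kechris}). Replacing $P$ with a dense $G_\delta$ subset, we can assume that $m$ is continuous.

We build a separated scheme $(O_s,x_s)_{s\in\tree}$ and admissible pairs $(O_s,V_s)$, starting from $(P,K)$. Given $(O_s,V_s)$, let $\eta$ be as in Proposition \ref{fans}. The definition of $R$ yields a bad $x_s\in[O_s]$ with $m_{x_s}(K\setminus V_s)<\epsilon$. By compactness, there exists $\kappa$ for which $(x_s,\kappa)$ is in the closure of $\{(p(a),m(a))\mid a\in O_s\}$. Fix ambiguous sets $A^j\subseteq\phi^{-1}(x_s)$, decreasing to the empty set, with $|E_{x_s}|(A^j)>2\epsilon$. They are analytic, hence $\kappa$-measurable, so $\kappa(A^j)<\eta$ for some $j$. Set $A_s=A^j\cap V_s$, so that $|E_{x_s}|(A_s)>\epsilon$, and obtain the pairs $(O_{s\cat n},V_{s\cat n})$ by applying Proposition \ref{fans} to $x_s$, $\kappa$, and $A_s$.

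We claim that $A_s$ is contained in the open set $U_s=H\setminus\overline{\bigcup_{t\neq s}A_t}$. Let $\pi$ be the induced injection. If $t$ does not extend $s$, then $A_t$ is contained in the closed set $\phi^{-1}(\pi(\extended\setminus\mathcal N_s^*))$, which misses $A_s$. If $t$ extends $s\cat n$, then $A_t\subseteq V_{s\cat n}\cap\phi^{-1}([O_{s\cat n}])$. Each point of $A_s$ lies outside every closed set $\phi^{-1}([O_{s\cat n}])$, and has a neighborhood meeting only finitely many $V_{s\cat n}$. This proves the claim.

The sets $A_s$ are therefore pairwise disjoint, and the complement of their union is the $F_\sigma$ set $(H\setminus\bigcup_sU_s)\cup\bigcup_s(U_s\setminus A_s)$. This contradicts Proposition \ref{disjoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If $\phi\colon H\to X$ has an averaging kernel, then integration against it is a left inverse of $f\mapsto f\circ\phi$, so $\B{X}\preceq\B{H}$. This gives $(2)\implies(1)$.

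For the converse, we can assume that $X\neq\emptyset$. As $\N\times\N\times Y$ is homeomorphic to $\N\times Y$, Proposition \ref{additive} yields a closed set $H\subseteq\N\times Y$, along with $\phi$ and $E$. The measure $\sigma_x$ extends to a signed Borel measure concentrated on $\phi^{-1}(x)$. Obtain $\rho_x$ by adding to it a point mass of weight $1-\sigma_x(H)$ in this fiber. As functionals on $\B{H}$, we have $\|\rho_x-E_x\|\le2d(x)$. So if $f\in\B{H}$, then on each member of the cover given by Proposition \ref{normal}, the function $x\mapsto\int f\,d\rho_x$ is within $4\epsilon\|f\|$ of a Baire-class one function. As $\epsilon$ is arbitrary, it is Baire class one.
\end{proof}

\section{Borel classes}\label{Borel}

An averaging kernel is defined only on $X$, and need not be continuous. To compute the exact complexity of $X$, we replace it with countably many compact relations.

Suppose that $H$ and $X$ are analytic and $(\rho_x)_{x\in X}$ is an averaging kernel for $\phi\colon H\to X$. Fix metrizable compactifications $K$ of $H$ and $\overline X$ of $X$ such that $\phi$ has a continuous extension $\overline\phi\colon K\to\overline X$, as can be arranged by closing the graph of $\phi$. We view each $|\rho_x|$ as an element of the set $M$ of positive measures on $K$ of mass at most $\sup_x\|\rho_x\|$.

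\begin{proposition}\label{compact}
The space $X$ is covered by countably many closed sets $F$ for which there are $\eta>0$ and a compact set $R\subseteq\overline X\times M$, projecting onto the closure of $F$ in $\overline X$, such that for all $(x,\kappa)\in R$:
\begin{enumerate}
\item If $x\in X$, then $\kappa(H)\ge\eta$.
\item If $x\notin X$, then $\kappa(H)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every singleton is such a set $F$. So if the conclusion fails, then Proposition \ref{kernel} gives a nowhere constant $p\colon P\to X$ for which no $[O]$ is such a set. The function $m(a)=|\rho_{p(a)}|$ is Borel, so we can assume that it is continuous. Let $R_O$ be the closure of $\{(p(a),m(a))\mid a\in O\}$ in $\overline X\times M$. The requirement that $\kappa$ be concentrated on $\overline\phi^{-1}(x)$ is a closed condition on $(x,\kappa)$, so $R_O$ satisfies (2). Hence, for all $\eta>0$, it contains a pair $(x,\kappa)$ with $x\in X$ and $\kappa(H)<\eta$.

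We can therefore apply Proposition \ref{fans} recursively, with $\epsilon=1/2$ and $A=H$. This produces a separated scheme $(O_s,x_s)_{s\in\tree}$, with induced function $\pi$, and admissible pairs $(O_s,V_s)$ such that each sequence $(V_{s\cat n})_{n\in\N}$ consists of subsets of $V_s$ and is locally finite at the points of $H$. By induction on $k$, the family $(V_s)_{s\in\N^k}$ is also locally finite at these points. So the set
\[
\textstyle L=\bigcap_{k\in\N}\bigcup_{s\in\N^k}\bigl(\overline{V_s}\cap\phi^{-1}([O_s])\bigr)
\]
is closed in $H$.

If $s\in\tree$, then $x_s$ is in no set $[O_t]$ with $|t|=|s|+1$, so $\rho_{\pi(s)}(L)=0$. If $b\in\Baire$, then admissibility gives $|\rho_{\pi(b)}|(K\setminus V_{b\upharpoonright k})<1/2$ for all $k$. Countable additivity then yields $|\rho_{\pi(b)}|(H\setminus L)\le1/2$, so $\rho_{\pi(b)}(L)\ge1/2$. The Baire-class one function $t\mapsto\rho_{\pi(t)}(L)$ on $\extended$ thus has no point of continuity, a contradiction.
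\end{proof}

We will use Saint Raymond's theorem that, under a continuous surjection between compact spaces, a set whose preimage is $\Sig{\xi}$ or $\Pii{\xi}$ is itself of that class (see \cite{SR} or \cite[Exercise 24.20]{Kechris}).

\begin{proof}[Proof of Theorem \ref{third}]
The analytic case is part of Proposition \ref{additive}. If $Y$ is $\sigma$-Polish, then $\B{Y}\preceq\B{Y'}$, where $Y'$ is the topological sum of the members of a countable closed Polish cover. So we can assume that $Y$ is $\Sig{\xi}$ or $\Pii{\xi}$, where $\xi\ge2$. The set $H$ given by Theorem \ref{second} is then of the same class in $K$.

If $A\subseteq K$ is $\Sig{\zeta}$, then so is $\{\kappa\in M\mid\kappa(A)>r\}$, and if $A$ is $\Pii{\zeta}$, then so is $\{\kappa\in M\mid\kappa(A)\ge r\}$. For $\zeta=1$ this is semicontinuity, and the general case follows by induction and monotone convergence. For $F$, $\eta$, and $R$ as in Proposition \ref{compact}, the preimage of $F$ under the projection of $R$ is
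\[
\{(x,\kappa)\in R\mid\kappa(H)>0\}=\{(x,\kappa)\in R\mid\kappa(H)\ge\eta\}.
\]
Saint Raymond's theorem therefore shows that $F$ is of the same class as $Y$.

So $X$ has a closed cover $(F_n)_{n\in\N}$ by spaces of this class, which settles the $\sigma$-Polish and additive cases. For the multiplicative case with $\xi\ge3$, take closures in $\overline X$ and note that
\[
\textstyle X=\bigl(\bigcup_n\overline{F_n}\bigr)\cap\bigcap_n\bigl(F_n\cup(\overline X\setminus\overline{F_n})\bigr).\qedhere
\]
\end{proof}

To construct isomorphisms, we need two classical tools (see \cite{Pelczynski}). The first is the \emph{decomposition method}: if $E\preceq F\preceq E$ and $E$ is isomorphic to $\ell_\infty(E)$, then $E$ and $F$ are isomorphic. The second is \emph{Milutin's lemma}: for every non-empty compact space $\overline X$, there are a continuous surjection $\phi\colon\Cantor\to\overline X$ and probability measures $\lambda_x$ on $\phi^{-1}(x)$ depending weak$^*$ continuously on $x$.

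Given $X\subseteq\overline X$, we refer to $X'=\phi^{-1}(X)$ as a \emph{Milutin cover} of $X$. By the portmanteau theorem, integration against $(\lambda_x)_{x\in X}$ sends bounded continuous functions on $X'$ to continuous functions on $X$. Dominated convergence shows that this family is an averaging kernel, so $\B{X}\preceq\B{X'}$.

\begin{proof}[Proof of Theorem \ref{fourth}]
By Theorem \ref{first}, if $\B{X}$ embeds in $\B{Y}$ and $Y$ is countable or $\sigma$-compact, then so is $X$. Hence the three Banach spaces are pairwise non-isomorphic. If $X$ is countable, then $\B{X}=\ell_\infty(X)$. Otherwise, let $X'$ be a Milutin cover of $X$.

If $X$ is $\sigma$-compact, then $X'$ can be partitioned into countably many differences of compact subsets of $\Cantor$, so $\B{X}\preceq\B{\N\times\Cantor}$. The reverse relation holds because $X$ contains a locally closed copy of $\N\times\Cantor$. By the decomposition method, both $\B{X}$ and $\B{\Cantor}$ are isomorphic to $\B{\N\times\Cantor}$.

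If $X$ is not $\sigma$-compact, then it contains a closed copy of $\Baire$, which in turn contains a closed copy of $X'$ (see \cite[Theorems 7.8 and 7.10]{Kechris}). The decomposition method applies again.
\end{proof}

A Banach space is \emph{primary} if, whenever it is the direct sum of two closed subspaces, it is isomorphic to one of them.

\begin{theorem}
Suppose that $X$ is an uncountable Polish space. Then $\B{X}$ is primary.
\end{theorem}

\begin{proof}
We can assume that $X$ is $\Cantor$ or $\Baire$. Let $T$ be a projection on $\B{X}$. Propositions \ref{diagonal} and \ref{fibers}, along with the Baire category theorem, give a non-empty clopen set $U$ such that, after replacing $T$ with $I-T$ if necessary, we have $T_x(\{x\})>1/3$ and $|T_x|(U\setminus\{x\})\le1/4$ for all $x\in U$. The compression of $T$ to $\B{U}$ is then invertible. As $U$ is homeomorphic to $X$, it follows that $\B{X}\preceq T(\B{X})$, and the decomposition method applies.
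\end{proof}

\section{Wadge classes}\label{Wadge}

A \emph{Borel Wadge class} is the family of preimages of a fixed Borel subset of $\Cantor$ under continuous functions from $\Cantor$ to itself. It is \emph{non-self-dual} if it is not closed under complements. It has \emph{positive level} if it contains $\bigcup_n(A_n\cap D_n)$ whenever it contains each $A_n$ and $(D_n)_{n\in\N}$ is a partition of $\Cantor$ into ambiguous sets. Let $\Lambda^{(1)}$ denote the family of preimages of members of $\Lambda$ under Baire-class one functions from $\Cantor$ to itself. The expansion theorem of Louveau and Saint Raymond ensures that every non-self-dual Borel Wadge class of positive level is of the form $\Lambda^{(1)}$, for a non-self-dual Borel Wadge class $\Lambda$ (see \cite[Theorem 16.1]{CMM}).

\begin{theorem}\label{classes}
Suppose that $\Gamma$ is a non-self-dual Borel Wadge class of positive level which is closed under intersections with $\Pii{3}$ sets, $X\subseteq\Cantor$, $Y\in\Gamma$, and $\B{X}\preceq\B{Y}$. Then $X\in\Gamma$.
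\end{theorem}

\begin{proof}
Write $\Gamma=\Lambda^{(1)}$. The intersections of members of $\Lambda$ with $G_\delta$ sets form a Borel Wadge class whose expansion is also $\Gamma$, and which is therefore non-self-dual. So we can assume that $\Lambda$ is closed under such intersections. Fix $A\in\Lambda$ and a Baire-class one function $f$ with $Y=f^{-1}(A)$.

Obtain $\phi\colon H\to X$ and $(\rho_x)_{x\in X}$ from Theorem \ref{second}. Identify $W=\Cantor\times(\N\cup\{\infty\})\times\Cantor\times\Cantor$ with $\Cantor$, and define $\theta\colon H\to W$ by $\theta(n,y)=(\phi(n,y),n,y,f(y))$. The graph of $\phi$ is relatively closed in $\Cantor\times\N\times Y$, and that of $f$ is $G_\delta$. Hence $B=\theta(H)$ is the intersection of a $G_\delta$ set with the set of points whose last coordinate is in $A$, so $B\in\Lambda$. Set $\kappa_x=\theta_*\rho_x$. As $\theta$ is Baire class one, so is $x\mapsto\kappa_x(U)$ for every clopen $U\subseteq W$.

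Fix closed sets $F_k\subseteq\Cantor$, including all clopen sets, such that for each clopen $U\subseteq W$ and rational open interval $I$, the set $\{x\in X\mid\kappa_x(U)\in I\}$ is a union of sets of the form $F_k\cap X$. The Baire-class one function $j(x)=(\one_{F_k}(x))_{k\in\N}$ is injective, and its inverse is continuous. So $j(\Cantor)$ is homeomorphic to the graph of $j$, and is therefore $G_\delta$.

The assignment $j(x)\mapsto\kappa_x$ is bounded and weak$^*$ continuous on $j(X)$. It extends to a continuous assignment $u\mapsto\nu_u$ on a $G_\delta$ set $G\subseteq j(\Cantor)$ in which $j(X)$ is dense (see \cite[Theorem 3.8]{Kechris}). By continuity, each $\nu_u$ has total mass one, and is concentrated on the points whose first coordinate is $j^{-1}(u)$. Thus $|\nu_u|(B)=0$ if $u\in G\setminus j(X)$, whereas $|\nu_u|(W\setminus B)=0$ if $u\in j(X)$. Proposition \ref{random} gives $j(X)\in\Lambda$, so $X=j^{-1}(j(X))\in\Gamma$.
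\end{proof}

\begin{proof}[Proof of Theorem \ref{fifth}]
The space $X^\N$ contains a closed copy of $\Cantor\times X^\N$, and hence a locally closed copy of $\N\times X^\N$. By the decomposition method, $\B{X^\N}$ is isomorphic to its $\ell_\infty$-sum. A Milutin cover $X'$ of $X$ embeds as a closed subspace of $\Cantor\times X$, so $(X')^\N$ embeds as a closed subspace of $X^\N$. Taking product measures, we see that $(X')^\N$ is a Milutin cover of $X^\N$. The same applies to $Y$, so (2) gives $\B{X^\N}\preceq\B{Y^\N}\preceq\B{X^\N}$, and (1) follows.

Suppose now that (1) holds, and $Z$ is a zero-dimensional closed subspace of $X^\N$. By symmetry, it is enough to find a closed copy of $Z$ in $Y^\N$. We will use Hurewicz's theorem that a Borel space which is not Polish contains a closed copy of $\Q$ (see \cite[Theorem 21.18]{Kechris}).

If $Y$ is compact, then $X^\N$ is $\sigma$-compact by Theorem \ref{third}. So $X$ is compact, and $Z$ is homeomorphic to a closed subset of $\Cantor$, which embeds in $Y^\N$. If $Y$ is Polish but not compact, then $X^\N$ is $\sigma$-Polish. As $\Q^\N$ is not $\Sig{3}$, it follows that $X$ is Polish. So $Z$ has a closed copy in $\Baire$, and hence in $Y^\N$.

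If $Y$ is not Polish, then neither is its Milutin cover $Y'$, by Saint Raymond's theorem. Identify the $\N^{\text{th}}$ power of the closure of $Y'$ with $\Cantor$, and let $\Gamma$ be the Wadge class of its dense subset $D=(Y')^\N$. We check the hypotheses of Theorem \ref{classes}. The class $\Gamma$ is closed under countable intersections, since $D$ is a countable power. It contains the $F_\sigma$ sets by Hurewicz's theorem, and therefore contains the $\Pii{3}$ sets. It is non-self-dual, as otherwise it would contain all Borel sets.

It is also closed under unions with open sets. Indeed, given a continuous $r$ and an open $U$, partition $U$ into clopen sets $U_i$ with vanishing diameters, and redefine $r$ on $U_i$ to be a point of $D$ within $2^{-i}$ of $r(U_i)$. The resulting continuous function pulls $D$ back to $r^{-1}(D)\cup U$. Finally, if $(D_n)_{n\in\N}$ is a partition and $D_n=\bigcup_kF_{n,k}$ with each $F_{n,k}$ closed, then $\bigcup_n(A_n\cap D_n)=\bigcap_{n,k}(A_n\cup(\Cantor\setminus F_{n,k}))$. So $\Gamma$ has positive level.

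View $Z$ as a subset of $\Cantor$. As $\B{Z}\preceq\B{D}$, Theorem \ref{classes} yields a continuous function $r$ with $Z=r^{-1}(D)$. Then $z\mapsto(z,r(z))$ embeds $Z$ as a closed subspace of $\Cantor\times D$, which has a closed copy in $Y^\N$. This establishes (2).

For the last assertion, write $\sim$ for piecewise homeomorphism. Note that $V\sim A\oplus(V\setminus A)$ for all ambiguous $A\subseteq V$. The space $V=X^\N$ therefore satisfies $V\sim(\N\times V)\oplus R$ for some $R$, so $V\sim(\N\times V)\oplus V\sim\N\times V$. If $V$ contains a closed copy of $W=Y^\N$, then $V\sim\N\times(W\oplus R')$ for some $R'$, so $V\sim V\oplus W$. When $X$ and $Y$ are zero-dimensional, condition (2) thus gives $V\sim V\oplus W\sim W$.
\end{proof}

The rigidity in Theorem \ref{fifth} does not extend to all Borel spaces, because averaging kernels can do more than continuous reductions.

\begin{proposition}
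There are zero-dimensional Borel spaces $X_0$ and $X_1$ for which $\B{X_0}$ and $\B{X_1}$ are isomorphic but not isometric.
\end{proposition}

\begin{proof}
Fix pairwise disjoint nowhere dense Cantor sets $C_n\subseteq\Cantor$ such that every non-empty open set contains one of them. Within each $C_n$, fix pairwise disjoint relatively nowhere dense Cantor sets $C_{n,j}$ such that every non-empty relatively open set contains one with $j$ even and one with $j$ odd. Choose $A_{n,j}\subseteq C_{n,j}$ in $\Sig{3}\setminus\Pii{3}$ for even $j$, and in $\Pii{3}\setminus\Sig{3}$ for odd $j$. Set
\begin{align*}
X&=\textstyle(\Cantor\setminus\bigcup_nC_n)\cup\bigcup_{n,j}A_{n,j},\\
H&=\{(x,z)\in X\times\Cantor\mid\forall n,j\ (x\in C_{n,j}\implies z(n)\equiv j\bmod 2)\}.
\end{align*}
Let $g_x(z)$ be $1+(-1)^{j+z(n)}$ if $x\in C_{n,j}$, and $1$ if $x$ is in no such set. Let $\rho_x$ be the measure on $\{x\}\times\Cantor$ with density $g_x$ with respect to the coin-flipping measure. For $x\in X$, it is a probability measure concentrated on $H$.

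These measures form an averaging kernel for the projection of $H$ onto $X$. To see this, note that $H$ is $G_\delta$ in $X\times\Cantor$, so every $f\in\B{H}$ extends to an element of $\B{X\times\Cantor}$ (see \cite[\S35.VI]{Kuratowski}), which is a bounded pointwise limit of continuous functions $f_k$. Define $g_x^k$ in the same way as $g_x$, but using only pairwise disjoint clopen neighborhoods of the sets $C_{n,j}$ with $n,j<k$, each within distance $1/k$ of the corresponding set. If $x\in C_{n,j}$, then $g_x^k=g_x$ for large $k$. If $x\notin\bigcup_nC_n$, then each $n$ occurs in the definition of $g_x^k$ for only finitely many $k$, so $g_x^k\to1$ weakly in $L^2$. As $f_k(x,\cdot)$ converges in $L^2$-norm, the continuous functions $x\mapsto\int f_k(x,z)g_x^k(z)\,dz$ converge on $X$ to $x\mapsto\int f\,d\rho_x$.

Set $X_0=\N\times H$ and $X_1=X\oplus X_0$. As $\B{X}\preceq\B{H}$, the decomposition method shows that $\B{X_0}$ and $\B{X_1}$ are isomorphic. Suppose that they are isometric. Then $X_0$ and $X_1$ are piecewise homeomorphic, by the theorems of Jayne and Jayne--Rogers. As $X$ is comeager in $\Cantor$, there are a non-empty clopen set $U$ and a homeomorphism $h$ of $U\cap X$ onto a closed subset of $H$. Lavrentiev's theorem extends $h$ to an embedding of a $G_\delta$ set $G\subseteq U$ into $\Cantor\times\Cantor$, and necessarily $h(G\setminus X)\cap H=\emptyset$.

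The complement of $H$ is covered by the compact sets $D_{m,i}=C_m\times\{z\mid z(m)=i\}$, and $H\cap D_{m,i}$ is $\Sig{3}$ when $i=0$ and $\Pii{3}$ when $i=1$. Fix $n$ with $C_n\subseteq U$. As $X\cap C_n$ is dense and meager in $C_n$, the set $(G\cap C_n)\setminus X$ is comeager in $C_n$. So $h$ maps a non-empty relatively open subset of $G\cap C_n$ into some $D_{m,i}$. But then $H\cap D_{m,i}$ contains closed copies of sets $A_{n,j}$ with $j$ of both parities, a contradiction.
\end{proof}

\section*{Appendix: Random reductions}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{lemma}{0}

The following is proved by a probabilistic version of the Martin--Monk argument (see \cite[Theorem 21.15]{Kechris}). It also uses the extended Wadge game of Louveau and Saint Raymond (see \cite[\S4]{CMM}).

\begin{proposition}\label{random}
Suppose that $\Lambda$ is a non-self-dual Borel Wadge class closed under intersections with $G_\delta$ sets, $B\in\Lambda$, $G\subseteq\Cantor$ is $G_\delta$, and $A\subseteq G$. Suppose further that $(\nu_u)_{u\in G}$ is a weak$^*$ continuous family of signed Borel measures on $\Cantor$ of total mass one, such that $|\nu_u|(\Cantor\setminus B)=0$ for $u\in A$ and $|\nu_u|(B)=0$ for $u\in G\setminus A$. Then $A\in\Lambda$.
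\end{proposition}

\begin{proof}
We first pass to probability measures. Identifying $s\in2^{<\N}$ with the set of its infinite extensions, define $\mu_u(\emptyset)=1$ and
\[
\mu_u(s\cat i)=\mu_u(s)\,\frac{\nu_u(s\cat i)^+}{\nu_u(s\cat0)^++\nu_u(s\cat1)^+},
\]
where $r^+=\max\{r,0\}$ and $0/0=0$. By induction, $\mu_u(s)\le\nu_u(s)^+$, and the latter is at most the denominator. It follows that $\mu_u(s)$ is continuous in $u$, and that these values determine a probability measure $\mu_u\le|\nu_u|$. Hence $\mu_u(B)=\one_A(u)$. In particular, $A$ is Borel.

Fix a set $C$ generating $\Lambda$. Given a finite set $I$ and disjoint Borel sets $A_0,A_1\subseteq I^\N$, consider the game in which the first and second players alternately play the digits of $a\in\Cantor$ and $b\in I^\N$, and the second wins if $(a,b)\in(C\times A_1)\cup((\Cantor\setminus C)\times A_0)$. By Borel determinacy, one of the following holds:
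\begin{enumerate}
\item There is a continuous $r\colon\Cantor\to A_0\cup A_1$ with $r^{-1}(A_1)=C$.
\item There is a function $\sigma\colon I^\N\to\Cantor$ with $\sigma(A_0)\subseteq C$ and $\sigma(A_1)\cap C=\emptyset$, such that $\sigma(b)\upharpoonright(n+1)$ depends only on $b\upharpoonright n$.
\end{enumerate}
If (2) holds for $A_0=A$ and $A_1=G\setminus A$, then $A=G\cap\sigma^{-1}(C)\in\Lambda$. So suppose that (1) holds. The measures $\lambda_a=\mu_{r(a)}$ then depend continuously on $a\in\Cantor$, and $\lambda_a(B)=1-\one_C(a)$.

For each $n$, divide $[0,1]$ into consecutive open intervals $J_s(a)$ of lengths $\lambda_a(s)$, for $s\in2^n$ in lexicographic order. Let $D$ be the $G_\delta$ set of $(a,z)\in\Cantor\times\Cantor$ such that $\sum_iz(i)2^{-i-1}$ is in one of these intervals for every $n$, and let $g(a,z)$ be the union of the corresponding sequences $s$. Then $g$ is continuous on $D$. Moreover, for each $a$, the function $g(a,\cdot)$ is defined almost everywhere with respect to the coin-flipping measure, and has distribution $\lambda_a$.

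As $\Cantor\setminus C\notin\Lambda$, condition (1) fails for $A_0=g^{-1}(B)$ and $A_1=D\setminus A_0$, where $I=2\times2$. It also fails for $C\times\Cantor$ and its complement. Let $\sigma_1$ and $\sigma_0$ be the respective functions given by (2). For all $i<2$, all $a$, and almost all $z$, we have
\[
\one_C(\sigma_i(a,z))\equiv i+\one_C(a)\pmod 2.
\]

Now choose $w_k\in2$ and $z_k\in\Cantor$ uniformly and independently, for $k\in\N$. By recursion on digits, there is a unique sequence $(a_k)_{k\in\N}$ with $a_k=\sigma_{w_k}(a_{k+1},z_k)$, and $a_{k+1}$ is a continuous function of $(w_j,z_j)_{j>k}$. By Fubini's theorem, the random variable $\chi=(-1)^{\one_C(a_0)}$ almost surely satisfies
\[
\chi=(-1)^{w_0+\cdots+w_k}(-1)^{\one_C(a_{k+1})}
\]
for every $k$. Averaging over $w_k$ shows that the conditional expectation of $\chi$ given $(w_j,z_j)_{j<k}$ is zero. The martingale convergence theorem then gives $\chi=0$ almost surely, contradicting $|\chi|=1$.
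\end{proof}

\end{document}
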